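\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\X}{\mathscr X}
\newcommand{\F}{\mathscr F}
\newcommand{\HH}{\mathscr H}
\newcommand{\OO}{\mathscr O}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\H}{\mathrm H}
\newcommand{\R}{\mathrm R}
\newcommand{\an}{^{\mathrm{an}}}
\newcommand{\red}{\widetilde}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pg}[1]{\bigskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\medskip\emph{Proof.} }

\title{Algebraic and analytic cohomology of a curve,\\
without triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

We give a short proof of Ducros's comparison theorem
\cite[Th.~6.4]{Du}, which relates the unramified cohomology of a smooth
algebraic curve to that of its Berkovich analytification. The theorem is
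obtained in full: the curve need not be projective, the absolute value need
not be discrete, and the coefficients are any finite Galois module of order
prime to the residue characteristic.

\pg{The objects.}
For a scheme or Berkovich space $Z$, we write $\H^q(Z,\cdot)$ for \'etale
cohomology, $|Z|$ for the underlying topological space, and
$\pi\colon Z_{\text{\'et}}\to|Z|$ for the natural morphism of sites. Fix a
complete ultrametric field $k$, an integer $n$ invertible in its residue
field, and a finite Galois module $\F$ over $k$ killed by $n$.

Two definitions from \cite{Du} enter the statement. A curve over $k$ has
\emph{potentially good reduction} if, over some finite extension $L$ of
$k$, it is open in the generic fibre of a smooth proper curve over the
valuation ring $L^\circ$. A class in $\H^q(L,\F)$ is \emph{decomposable} if
it is a sum of classes $\Cor_{M/L}((c)\cup b)$, where $M/L$ is finite
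separable, $(c)\in\H^1(M,\mu_n)$ is the Kummer class of some $c\in M^*$,
and $b\in\H^{q-1}(M,\F(-1))$.

\pg{Theorem 4.2 (Ducros).}
{\itshape Let $\X$ be a smooth algebraic curve over $k$ and $q$ an integer.
Assume one of the following:
\begin{itemize}
\item[i)] $\X$ has potentially good reduction;
\item[ii)] $\H^q(L,\F)$ consists of decomposable classes for every finite
separable $L/k$.
\end{itemize}
Then the natural maps
\begin{align*}
\H^0(|\X|,\R^{q+1}\pi_*\F)&\to\H^0(|\X\an|,\R^{q+1}\pi_*\F),\\
\H^1(|\X|,\R^{q}\pi_*\F)&\to\H^1(|\X\an|,\R^{q}\pi_*\F)
\end{align*}
are bijective.}

\pg{Earlier work.}
Ducros first treated $\H^3$ with coefficients $\mu_n^{\otimes2}$ over a
local field \cite{Du02}. His general proof \cite{Du} uses semistable
reduction to triangulate $\X\an$. It determines the cohomology of the
edges, which are forms of discs and annuli, by means of their tame
fundamental groups and of henselian fields attached to branches. It then
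computes with a complex of cohomology groups with supports. Over a
discretely valued field, Harbater, Hartmann and Krashen \cite{HHK} proved
related local--global principles for $\H^{q+1}(\cdot,\mu_n^{\otimes q})$,
using patching and the Bloch--Kato conjecture; these do not cover general
$k$ and $\F$. We know of no proof of the full theorem other than Ducros's.

\subsection*{The method}

\noindent\textbf{Generating a sheaf instead of computing it.}
Suppose $\X$ projective. What is needed is a set of generators for
$\H^1(|\X\an|,\R^q\pi_*\F)$. Since $|\X\an|$ has dimension at most one,
$\H^1$ is right exact. It is therefore enough to generate the sheaf
$\R^q\pi_*\F$ \emph{up to a soft quotient}. We use the germs
$a+(\xi)\cup b$, where $a$ and $b$ come from finite extensions of $k$.

\pg{Why the quotient is soft.}
A class $\alpha$ and a function $f$ on an algebraic curve are defined over
a countable subfield $k_0$ of $k$. At a point where $|f|$ lies outside the
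countable set $\{0\}\cup\sqrt{|k_0^*|}$, ramification theory shows that
$\alpha$ has the form $a+(\xi)\cup b$. Intervals are uncountable, so the
points where $\alpha$ does not have this form make up a totally
disconnected set. Softness follows.

This argument replaces the pseudo-discs, pseudo-annuli, branches,
triangulations and complexes of \cite[\S\S2--5]{Du}. Beyond the results
recalled below, which the original proof also needs, we use neither
semistable reduction nor the graph structure of analytic curves. The duality
theorems of \cite[\S9]{Du} are separate results and are not considered
here.

\pg{What is borrowed.}
Lemma 1.2 is essentially \cite[Prop.~1.16]{Du}; we prove it directly. The
two kinds of generators in Proposition 3.3 are Ducros's, and so is their
treatment by GAGA and by hypotheses i) and ii) in (4.2.2)--(4.2.4). The
special role of points where a function takes a value outside
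$\sqrt{|k^*|}$ is also exploited in Mehmeti's patching \cite{Me}, and
descent to small subfields was used by Poineau \cite{Po} to study the
topology of Berkovich spaces. Our contribution is the route to the
generators in \S\S2--3.

\subsection*{Conventions and recalled results}

The residue field of a valued field $E$ is $\red E$. Curves are separated
and of finite type. Cohomology in negative degrees is zero, and $\partial$
is the Kummer boundary $\H^1(\cdot,\mathbb G_m)\to\H^2(\cdot,\mu_n)$. The
absolute value of $k$ may be trivial. We use the following results of
Berkovich, in which $\X$ is an algebraic curve over $k$.

\begin{itemize}
\item[(B1)] The stalk of $\R^q\pi_*\F$ at $x\in\X\an$ is
$\H^q(\HH(x),\F)$; we write $\alpha(x)$ for the germ of a class $\alpha$.
An \'etale morphism sending $y$ to $x$, with $\HH(y)=\HH(x)$, is a local
isomorphism at $y$ \cite[Prop.~4.2.4, Th.~3.4.1]{Be93}.

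\item[(B2)] The space $|\X\an|$ is paracompact of dimension at most one,
so its sheaf cohomology vanishes in degrees $\geq2$. It is compact
Hausdorff if $\X$ is projective. For $M/k$ finite normal, it is the
quotient of $|\X_M\an|$ by $\operatorname{Aut}(M/k)$
\cite[\S\S1.3, 3.2, 3.4, 3.5]{Be90}.

\item[(B3)] One has $\H^q(\X,\F)\simeq\H^q(\X\an,\F)$ for all $q$
\cite[Cor.~7.5.4]{Be93}. If $\X$ is projective, then
$\operatorname{Pic}\X\simeq\H^1(|\X\an|,\OO^*)$ (GAGA,
\cite[\S\S3.4, 3.5]{Be90}).

\item[(B4)] If $\X$ is the generic fibre of a smooth proper
$k^\circ$-curve, the connected components of $|\X\an|$ are contractible
\cite[Th.~5.2]{Be99}. This is used only under hypothesis i).
\end{itemize}

We also use basic sheaf theory \cite[Ch.~II]{Go} and basic \'etale
cohomology of schemes \cite{Mi}, including excision and passage to limits.
A henselian local ring has the same cohomology as its residue field. By
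Krasner's lemma, a field henselian for an absolute value has the same
absolute Galois group as its completion.

\section{Henselian extensions with one new value}

\pg{(1.1)}
In this section valuations are multiplicative and of arbitrary rank. Let
$E$ be a henselian valued field, $p$ the characteristic exponent of
$\red E$, and $T=\varprojlim\mu_m$, with $m$ prime to $p$. Let
$G_E\supset I_E\supset W_E$ be the absolute Galois group, the inertia group
and the wild inertia group. Recall from \cite[\S\S5.2, 5.3]{EP} that
$G_E/I_E=G_{\red E}$, that $W_E$ is the unique pro-$p$ Sylow subgroup of
$I_E$ (trivial if $p=1$), and that
\[
I_E/W_E\simeq\Hom(|E^*|,T),\qquad
\sigma\mapsto\Bigl(|z|\mapsto\bigl(\sigma(z^{1/m})/z^{1/m}\bigr)_m\Bigr).
\]

\pg{(1.2) Lemma.}
{\itshape Let $L$ be a subfield of $E$ which is separably closed in $E$.
Assume that $\red E/\red L$ is algebraic and that $|E^*|/|L^*|$ modulo
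torsion is infinite cyclic, generated by $|\xi|$. Let $\mathscr G$ be a
finite Galois module over $L$ killed by an integer $n$ prime to $p$. Then,
for every $q$, the map $(a,b)\mapsto a+(\xi)\cup b$ is an isomorphism
\[
\H^q(L,\mathscr G)\oplus\H^{q-1}(L,\mathscr G(-1))\simeq\H^q(E,\mathscr G).
\]}

\pf Since $L$ is separably closed in $E$, it is henselian and $G_E\to G_L$
is surjective. Let $N$ be the kernel. By Hensel's lemma $\red E/\red L$ is
purely inseparable, so $G_E/I_E=G_L/I_L$. Hence $I_E\to I_L$ is surjective
with kernel $N$, and it maps the Sylow subgroup $W_E$ onto $W_L$. It follows
that
\[
N/(N\cap W_E)=\ker(I_E/W_E\to I_L/W_L)=\Hom(|E^*|/|L^*|,T)\simeq T.
\]
The last map is evaluation at $|\xi|$; it is bijective because $T$ is
torsion-free. The resulting character $N\to T\to\mu_n$ is the restriction
of $(\xi)$.

The group $N\cap W_E$ is pro-$p$, and $T\simeq\prod_{\ell\ne p}\ZZ_\ell$.
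Thus $\H^0(N,\mathscr G)=\mathscr G$, cup product with $(\xi)$ identifies
$\mathscr G(-1)$ with $\H^1(N,\mathscr G)$, and the higher groups vanish. In
other words, the morphism
\[
(1,(\xi)\cup\cdot)\colon\ \mathscr G\oplus\mathscr G(-1)[-1]
\to\R\Gamma(N,\mathscr G)
\]
is an isomorphism in the derived category of discrete $G_L$-modules. Apply
$\H^q(G_L,\cdot)$.~$\Box$

\section{Elementary classes and a soft quotient}

\pg{(2.1) Definition.}
{\itshape Let $x$ be a point of a $k$-analytic space, and let $k_x$ be the
separable closure of $k$ in $\HH(x)$. A class in $\H^q(\HH(x),\F)$ is
\emph{elementary} if it equals $a+(\xi)\cup b$ for some $\xi\in\HH(x)^*$,
$a\in\H^q(k_x,\F)$ and $b\in\H^{q-1}(k_x,\F(-1))$.}

\pg{(2.2) Lemma.}
{\itshape Let $\mathscr Y=\Spec B$ be an affine curve over $k$, let
$\alpha\in\H^q(\mathscr Y,\F)$ and let $f\in B$. Then $|f|$ takes only
countably many values on the set of $y\in\mathscr Y\an$ for which
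$\alpha(y)$ is not elementary.}

\pf By passage to the limit, there is a countable subfield $k_0\subset k$
such that $B=B_0\otimes_{k_0}k$ with $B_0$ of finite type over $k_0$, the
function $f$ lies in $B_0$, the module $\F$ comes from a module $\F_0$ over
$k_0$, and $\alpha$ comes from $\alpha_0\in\H^q(\Spec B_0,\F_0)$. We show
that $\alpha(y)$ is elementary whenever $|f(y)|$ lies outside the countable
set $\{0\}\cup\sqrt{|k_0^*|}$.

For such a point $y$, nonzero monomials in $f(y)$ over $k_0$ of different
degrees have different absolute values. So $f(y)$ is transcendental over
$k_0$, and $k_0(f(y))$ has residue field $\red{k_0}$ and value group
$|k_0^*|\times|f(y)|^{\ZZ}$. The subfield of $\HH(y)$ generated by the
image of $B_0$ is finite over $k_0(f(y))$, because $\dim B_0=1$. Let
$E\subset\HH(y)$ be its henselization. Then $\red E/\red{k_0}$ is finite,
and $|E^*|/|k_0^*|$ is finitely generated of rank one.

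Let $L$ be the separable closure of $k_0$ in $E$. As $|L^*|/|k_0^*|$ is
torsion, Lemma 1.2 applies to $E/L$. It writes $\alpha_{0|E}$ as
$a+(\xi)\cup b$, with $a$ and $b$ defined over $L$. Since $L\subset k_y$,
the class $\alpha(y)$ is elementary.~$\Box$

\pg{(2.3) Proposition.}
{\itshape Let $\X$ be a smooth projective curve over $k$. Let $\mathscr I$
be a subsheaf of $\R^q\pi_*\F$ on $|\X\an|$ whose stalks contain all
elementary classes. Then $\mathscr C=(\R^q\pi_*\F)/\mathscr I$ is soft. In
particular $\H^1(|\X\an|,\mathscr C)=0$.}

\pf There are two steps.

\pg{(2.3.1)}
\emph{Every germ of $\mathscr C$ is represented by a section with totally
disconnected support.} Lift the germ to $\alpha_x\in\H^q(\HH(x),\F)$, and
let $z\in\X$ be the image of $x$. The henselization of $\kappa(z)$ in
$\HH(x)$ is dense, so it has the same Galois group as $\HH(x)$. Hence
$\alpha_x$ comes from a finite separable extension
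$\kappa'\subset\HH(x)$ of $\kappa(z)$.

The field $\kappa'$ is the residue field of a point of an \'etale
$\X$-scheme. The class lifts to the henselian local ring of this point, and
therefore to a class $\alpha$ on an affine \'etale neighbourhood
$\mathscr Y=\Spec B$ with the same residue field. The map
$B\to\kappa'\subset\HH(x)$ defines a point $y\in\mathscr Y\an$ over $x$,
with $\HH(y)=\HH(x)$ and $\alpha(y)=\alpha_x$. By (B1) we may identify
neighbourhoods of $x$ and $y$. Then $\alpha$ gives a section of $\mathscr C$
representing our germ.

Let $S$ be a connected subset of the support of this section. The class
$\alpha$ is elementary at no point of $S$. For each $f\in B$, the set
$|f|(S)$ is connected, and it is countable by Lemma 2.2; so $|f|$ is
constant on $S$. The functions $|f|$ separate the points of
$\mathscr Y\an$, so $S$ has at most one point.

\pg{(2.3.2)}
\emph{Softness.} A section of $\mathscr C$ over a closed set $Z$ extends to
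a section $s$ over an open set $U\supset Z$. The support $S$ of $s$ is closed
in $U$, hence locally compact, and it is locally totally disconnected by
(2.3.1). So $S$ has a basis of compact open subsets. Choose a compact open
subset $S'$ of $S$ containing the compact set $S\cap Z$. The section $s$ on
$U\setminus(S\setminus S')$ and the zero section on $|\X\an|\setminus S'$
agree on the overlap. They glue to a global section equal to $s$ near
$Z$.~$\Box$

\section{Locally trivial classes on a projective curve}

\pg{(3.1)}
Let $Z$ be an algebraic curve over $k$ or its analytification. Sheaves on
$|Z|$ have no cohomology in degrees $\geq2$, so the Leray spectral sequence
of $\pi$ gives an exact sequence
\[
0\to\H^1(|Z|,\R^q\pi_*\F)\xrightarrow{\ \iota\ }\H^{q+1}(Z,\F)
\to\H^0(|Z|,\R^{q+1}\pi_*\F)\to0.
\]
The image of $\iota$ is the group of classes that are locally trivial on
$|Z|$.

\pg{(3.2) Two families of morphisms.}
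Let $\X$ be a smooth projective curve, $L/k$ a finite separable extension,
and $\rho\colon\X_L\an\to\X\an$ the projection. The functor $\rho_*$ is
exact on both \'etale and topological sheaves. A class $a\in\H^q(L,\F)$,
respectively $b\in\H^{q-1}(L,\F(-1))$, defines a morphism
\[
\ZZ\xrightarrow{\ a\ }\F[q],\qquad\text{respectively}\qquad
\mathbb G_m\xrightarrow{\text{Kummer}}\mu_n[1]\xrightarrow{\ \cup b\ }\F[q],
\]
in the derived category of \'etale sheaves on $\X_L\an$. Denote either
morphism by $A\to\F[q]$, and put $\mathscr M=\pi_*\rho_*A$. Thus
$\mathscr M$ is the sheaf $\rho_*\ZZ$, respectively $\rho_*\OO^*$, on
$|\X\an|$. Using the trace $\rho_*\F\to\F$, form the composite
\[
w\colon\mathscr M\to\R\pi_*\rho_*A\to\R\pi_*\rho_*\F[q]\to\R\pi_*\F[q].
\]
Up to signs, which play no role below, $w$ induces the following maps.
\begin{itemize}
\item On cohomology sheaves in degree zero, it gives
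$u\colon\mathscr M\to\R^q\pi_*\F$. This sends a local section $g$ to
$\Cor_{L/k}(g\,a)$, respectively to $\Cor_{L/k}((g)\cup b)$.
\item On hypercohomology in degree one, it gives
$\H^1(|\X\an|,\mathscr M)\to\H^{q+1}(\X\an,\F)$. The image consists of the
classes
\begin{align}
&\Cor_{L/k}(\omega\cup a),&&\omega\in\H^1(|\X_L\an|,\ZZ),\tag{I}\\
\intertext{respectively of the classes}
&\Cor_{L/k}(\partial\lambda\cup b),&&\lambda\in\H^1(|\X_L\an|,\OO^*).\tag{II}
\end{align}
\end{itemize}
The second map equals $\iota\circ\H^1(u)$, by functoriality of the
hypercohomology spectral sequence with respect to $w$.

\pg{(3.3) Proposition.}
{\itshape Let $\X$ be a smooth projective curve over $k$. Every class in
$\H^{q+1}(\X\an,\F)$ that is locally trivial on $|\X\an|$ is a finite sum
of classes of types {\upshape(I)} and {\upshape(II)}, with $L$, $a$ and $b$
varying.}

\pf Take the sum $\bigoplus\mathscr M\to\R^q\pi_*\F$ of the morphisms $u$,
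over all pairs $(L,a)$ and $(L,b)$. Let $\mathscr I$ be its image.

We check that $\mathscr I_x$ contains every elementary class
$a+(\xi)\cup b$. Both $a$ and $b$ come from a finite subextension $L$ of
$k_x/k$. The inclusion $L\subset\HH(x)$ defines a point $y\in\rho^{-1}(x)$
with $\HH(y)=\HH(x)$. The germ of $\rho_*\ZZ$ equal to $1$ near $y$, and to
$0$ near the other points of the fibre, maps to $a$. Next, by density there
is an invertible function $g$ near $y$ with $|g(y)/\xi-1|<1$, and then
$(g(y))=(\xi)$ by Hensel's lemma. The germ of $\rho_*\OO^*$ equal to $g$
near $y$, and to $1$ near the other points of the fibre, maps to
$(\xi)\cup b$.

Since $|\X\an|$ is compact, its cohomology commutes with direct sums. We
obtain maps
\[
\bigoplus\H^1(|\X\an|,\mathscr M)\to\H^1(|\X\an|,\mathscr I)
\to\H^1(|\X\an|,\R^q\pi_*\F).
\]
The first is surjective because $\H^2$ vanishes, and the second is
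surjective by Proposition 2.3. Apply $\iota$ and (3.2).~$\Box$

\section{The comparison theorem}

The following lemma reduces the theorem to projective curves.

\pg{(4.1) Lemma.}
{\itshape Let $\X$ be a dense open subset of a smooth projective curve
$\overline\X$, and assume that the points of $\overline\X\setminus\X$ have
separable residue fields over $k$. If $h\in\H^{q+1}(\X,\F)$ vanishes at
every point of $\X\an$, then $h$ extends to a class on $\overline\X$ that
vanishes at every point of $\overline\X\an$.}

\pf Let $P\in\overline\X\setminus\X$, with residue field $L$ and
uniformizer $t$. The henselian local ring $\OO_P^h$ contains $L$; let $K_P$
be its fraction field. Lemma 1.2 for the $t$-adic valuation gives
\[
h_{|K_P}=a+(t)\cup b,\qquad a\in\H^{q+1}(L,\F),\quad b\in\H^q(L,\F(-1)).
\]
We claim that $a=b=0$.

The equality spreads out to $V\setminus\{P\}$, where $V$ is an \'etale
neighbourhood of $P$, with the same residue field at $P$, on which $t$
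defines an \'etale map to $\mathbb A^1_L$. By (B1), the analytification of
this map is a local isomorphism at $P$. Hence, for some small $r>0$, the
class $a+(t)\cup b$ vanishes at the point $\eta_r$ of the affine line given
by $\sum c_it^i\mapsto\max|c_i|r^i$. It then vanishes over the henselization
of $L(t)$ at $\eta_r$.

Refine $\eta_r$ to the valuation
\[
\sum c_it^i\mapsto\max_{c_i\ne0}\,(|c_i|r^i,\,i)\in\mathbb R_{>0}\times\ZZ,
\]
with the lexicographic order, and let $E$ be the corresponding
henselization of $L(t)$. It is also henselian for the coarser valuation, so
$a+(t)\cup b$ vanishes over $E$. We have $\red E=\red L$, and $|E^*|/|L^*|$
is freely generated by the value of $t$. For every finite separable $L'/L$,
the valuation has a unique extension to $L'(t)$, given by the same formula.
So $E\otimes_LL'$ is a field, and $L$ is separably closed in $E$. Lemma 1.2
now gives $a=b=0$.

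Thus $h_{|K_P}=0$ for every $P$. By the localization sequence and excision,
$h$ extends to a class $\bar h$ on $\overline\X$. Finally, the map
$\H^{q+1}(L,\F)=\H^{q+1}(\OO_P^h,\F)\to\H^{q+1}(K_P,\F)$ is injective by
Lemma 1.2, so $\bar h(P)=0$.~$\Box$

\pg{(4.2) Theorem.}
{\itshape Let $\X$ be a smooth algebraic curve over $k$ and $q$ an integer.
Assume either that {\upshape i)} $\X$ has potentially good reduction, or
that {\upshape ii)} $\H^q(L,\F)$ consists of decomposable classes for every
finite separable $L/k$. Then the natural maps
\begin{align*}
\H^0(|\X|,\R^{q+1}\pi_*\F)&\to\H^0(|\X\an|,\R^{q+1}\pi_*\F),\\
\H^1(|\X|,\R^{q}\pi_*\F)&\to\H^1(|\X\an|,\R^{q}\pi_*\F)
\end{align*}
are bijective.}

\pf By (B3), the sequences (3.1) for $\X$ and for $\X\an$ have the same
middle term. It therefore suffices to prove that \emph{a class in
$\H^{q+1}(\X,\F)$ which vanishes at every point of $\X\an$ is
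Zariski-locally trivial.}

\pg{(4.2.1)}
\emph{Reduction to the generators.} A finite purely inseparable extension
of $k$ changes neither this assertion nor the hypotheses. After such an
extension, $\X$ has a compactification $\overline\X$ as in Lemma 4.1. If
$\X$ has potentially good reduction, so does $\overline\X$, by uniqueness of
the smooth compactification. Lemma 4.1 thus lets us assume that $\X$ is
projective. By Proposition 3.3, it remains to show that classes of types (I)
and (II) are Zariski-locally trivial.

\pg{(4.2.2)}
\emph{Type {\upshape(II)}.} By GAGA, $\lambda$ is the class of an algebraic
line bundle on $\X_L$. Line bundles on semilocal schemes are trivial, so each
point of $\X$ has a Zariski neighbourhood $U$ such that $\lambda$ is trivial
on $U_L$. The class $\Cor_{L/k}(\partial\lambda\cup b)$ vanishes on $U$.

\pg{(4.2.3)}
\emph{Type {\upshape(I)} under hypothesis {\upshape i)}.} We show that
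$\H^1(|\X_L\an|,\ZZ)=0$. By (B4), $\H^1(|\X_M\an|,\ZZ)=0$ for some finite
normal extension $M/L$. The space $|\X_L\an|$ is the quotient of $|\X_M\an|$
by $G=\operatorname{Aut}(M/L)$, so the transfer shows that
$\H^1(|\X_L\an|,\ZZ)$ is killed by the order of $G$. This group is also
torsion-free, because every locally constant function with values in $\ZZ/m$
lifts to one with values in $\ZZ$. Hence it is zero.

\pg{(4.2.4)}
\emph{Type {\upshape(I)} under hypothesis {\upshape ii)}.} By additivity we
may assume that $a=\Cor_{M/L}((c)\cup b)$, with $c\in M^*$. Let
$\lambda\in\H^1(|\X_M\an|,\OO^*)$ be the image of the pull-back $\omega_M$
under the morphism $\ZZ\to\OO^*$ sending $1$ to $c$. Then
$\partial\lambda=\pm\,\omega_M\cup(c)$, and the projection formula gives
\[
\Cor_{L/k}(\omega\cup a)=\Cor_{M/k}(\omega_M\cup(c)\cup b)
=\pm\Cor_{M/k}(\partial\lambda\cup b).
\]
This class is of type (II), and (4.2.2) completes the proof.~$\Box$

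\begin{thebibliography}{99}

\bibitem{Be90} V.~G. Berkovich, \emph{Spectral theory and analytic geometry
over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc.,
1990.

\bibitem{Be93} V.~G. Berkovich, \emph{\'Etale cohomology for non-Archimedean
analytic spaces}, Publ. Math. IH\'ES 78 (1993), 5--161.

\bibitem{Be99} V.~G. Berkovich, \emph{Smooth $p$-adic analytic spaces are
locally contractible}, Invent. Math. 137 (1999), 1--84.

\bibitem{Du02} A. Ducros, \emph{Cohomologie non ramifi\'ee sur une courbe
$p$-adique lisse}, Compositio Math. 130 (2002), 89--117.

\bibitem{Du} A. Ducros, \emph{Triangulation et cohomologie \'etale sur une
courbe analytique}, arXiv:math/0501508. Published as \emph{Triangulations et
cohomologie \'etale sur une courbe analytique $p$-adique}, J. Algebraic
Geom. 17 (2008), 503--575. Our numbering refers to the arXiv text.

\bibitem{EP} A.~J. Engler and A. Prestel, \emph{Valued fields}, Springer,
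2005.

\bibitem{Go} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des
faisceaux}, Hermann, 1958.

\bibitem{HHK} D. Harbater, J. Hartmann and D. Krashen, \emph{Local-global
principles for Galois cohomology}, Comment. Math. Helv. 89 (2014), 215--253;
arXiv:1208.6359.

\bibitem{Me} V. Mehmeti, \emph{Patching over Berkovich curves and quadratic
forms}, Compos. Math. 155 (2019), 2399--2438; arXiv:1711.00341.

\bibitem{Mi} J.~S. Milne, \emph{\'Etale cohomology}, Princeton Univ. Press,
1980.

\bibitem{Po} J. Poineau, \emph{Les espaces de Berkovich sont ang\'eliques},
Bull. Soc. Math. France 141 (2013), 267--297; arXiv:1105.0250.

\end{thebibliography}
\end{document}
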